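\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Sustained activity on the attractors of quenched binary threshold networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical connectivity of a random threshold network is usually taken from the annealed approximation, which has been justified for short times only and does not control the attractors of a fixed network. We consider networks with node states 0 and 1 and threshold zero, for which Rybarsch and Bornholdt obtained $K_c=2.0$ from this approximation and from simulations. We prove that $K_c=2$ is the exact onset of activity on the attractors of the quenched network. Below $K_c$ the number of active nodes is bounded, and at $K_c$ the most active attractor has an expected activity of order $N^{-1/3}$. Above $K_c$ there is a gap: with probability tending to one, every attractor, whatever its length, either involves a bounded number of nodes or keeps a fixed positive fraction of the network active on time average. A random initial state reaches an attractor of the second kind with a probability that is bounded away from zero for all $K>2$ and tends to one if $K$ is large. For any weight distribution with a fraction $p$ of positive links, the transition lies at $K_c=1/p$, regardless of the strength of inhibition.
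\end{abstract}

\maketitle

\section{Introduction}

Random networks of binary nodes have served as null models of gene regulation since the work of Kauffman \cite{Kauffman}, and threshold networks reproduce the control sequences of living cells \cite{Li}. What is compared with biology in such models is the behavior at long times: the attractors of a network whose wiring is fixed.

Rybarsch and Bornholdt \cite{RB} proposed a particularly simple ensemble of this kind, with states 0 and 1, weights $\pm1$, and nodes that stay silent on zero input. They extended the annealed approximation \cite{DP} to account for the activity of the network, compared it with simulations of attractors, and found a critical connectivity $K_c=2.000\pm0.001$ at which the activity vanishes. Related ensembles have been treated by the same means \cite{Szejka,Zanudo}, including networks with an arbitrary fraction of inhibitory links \cite{Neto}.

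The annealed approximation is well founded if the number of nodes $N$ tends to infinity at fixed time \cite{DW,Mozeika}. Rigorous results for disordered phases extend to times of order $\ln N$, for which the past of a node is still a tree \cite{Lynch,Seshadhri}. Attractors require the opposite order of limits. After a logarithmic time the state is correlated with the entire wiring, and the trajectory may run into one of the states that are mapped to silence.

Several works come close to this question. Chatterjee and Durrett \cite{CD} and Mountford and Valesin \cite{MV} proved exponentially long persistence for a threshold contact process on a fixed random graph, the former by means of an isoperimetric inequality. That process is monotone and draws new random numbers at every step. Sustained activity in the presence of inhibition has been studied for stochastic nodes \cite{Larremore}, and rigorously for bootstrap percolation, where nodes never switch off \cite{Einarsson}. For deterministic sparse networks, Marcus, Turner, Bunin and Derrida \cite{Marcus} recently calculated moments of the number of fixed points, and related the fixed points of the frozen phase to short cycles of the graph. To our knowledge, none of the available results bounds the activity from below on attractors of unrestricted length in a deterministic sparse network with both excitation and inhibition.

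In this paper we obtain such a bound throughout the supercritical phase. We first define the ensemble and determine the activity below and at $K_c$, Eqs.~(\ref{sub}) and (\ref{window}). In the main part we prove a gap in the activity of all attractors above $K_c$, Eq.~(\ref{gap}). We then bound the probability that a random initial state ends above this gap, Eqs.~(\ref{surv}) and (\ref{largeK}), which establishes the critical connectivity, Eq.~(\ref{main}). In a last step we apply the result to networks in which a few genes are held active.

\section{The Model}

We consider $N$ nodes with states $\sigma_i\in\{0,1\}$ and the parallel update
\begin{equation}
\sigma_i(t+1)=\Theta_0\Big(\sum_{j=1}^N c_{ij}\sigma_j(t)\Big),
\end{equation}
where $\Theta_0(y)=1$ for $y>0$ and $\Theta_0(y)=0$ otherwise. The weights are drawn once and independently. Each $c_{ij}$ vanishes with probability $1-K/N$. Otherwise it is taken from a fixed distribution on the non-zero reals, which is positive with probability $p>0$. If $c_{ij}\ne0$, we call $j$ a parent of $i$ and $i$ a child of $j$, excitatory or inhibitory according to the sign. The mean number of excitatory parents is
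\begin{equation}
a=pK .
\end{equation}
The model of Ref.~\cite{RB}, with weights $\pm1$ and $a=K/2$, will be called \emph{balanced}.

We write ``whp'' for ``with probability tending to one as $N\to\infty$''. Self-links are allowed. Forbidding them means conditioning on an event of limiting probability $e^{-K}$, which does not affect statements that hold whp.

Let $S_t$ be the set of active nodes and $b_t=|S_t|/N$. The update rule has two immediate consequences:
\begin{itemize}
\item[(A)] Every node of $S_{t+1}$ has an excitatory parent in $S_t$.
\item[(B)] A node with an excitatory parent but no inhibitory parent in $S_t$ belongs to $S_{t+1}$.
\end{itemize}
The activity of an attractor is the average of $b_t$ over its period. We denote by $B_N$ the largest activity among all attractors of a network. The order parameter of Ref.~\cite{RB} is $\bar b_N$, the activity of the attractor reached from a random initial state, averaged over networks and over uniformly distributed initial states. In both quantities, $t\to\infty$ is taken before $N\to\infty$, and clearly $\bar b_N\le\langle B_N\rangle$.

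We will use the entropy $H(y)=-y\ln y-(1-y)\ln(1-y)$ and the bound $\binom{N}{yN}\le e^{NH(y)}$. By $\rho_h$ we denote the probability that a branching process with Poisson($a$) offspring reaches generation $h$. It decreases to the survival probability $\rho$, and we put $\eta=1-\rho=e^{-a\rho}$. For $a>1$ one has $\rho>0$, $a\eta<1$, and $a=-\ln(1-\rho)/\rho\ge1+\rho/2$.

\section{Activity below and at the critical connectivity $K_c$}

Let $R$ be the set of nodes that can be reached from an excitatory cycle along excitatory links. By (A), a node that is active at time $t$ is the end of an excitatory walk of length $t$. All attractors therefore lie in $R$, and $\langle B_N\rangle\le P(v\in R)$ for any fixed node $v$.

A node $v$ is in $R$ if and only if it has a \emph{lasso}. This consists of distinct nodes $v_1=v,v_2,\dots,v_n$, excitatory links $v_{k+1}\to v_k$, and one more excitatory link $v_l\to v_n$ with $l\le n$. The expected number of such lassos is
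\begin{equation}
L_n=\frac{n\,a^n}{N}\prod_{k=1}^{n-1}\Big(1-\frac kN\Big).
\end{equation}
Summing over $n$ gives
\begin{equation}
\langle B_N\rangle\le\frac{a}{(1-a)^2}\,\frac1N\qquad(a<1).
\label{sub}
\end{equation}

Closer to $a=1$, we explore the excitatory ancestors of $v$ depth first, as is customary for critical random digraphs \cite{GS}. When a node is first reached, its incoming links are independent of everything seen so far. The search tree is thus contained in a branching process with binomial$(N,a/N)$ offspring. It has at most $a^d$ nodes at depth $d$ on average, and it reaches depth $h$ with probability at most $q_h$, where $q_0=1$ and $q_{h+1}=1-(1-aq_h/N)^N$. The ancestors contain a cycle only if some node, at depth $d$ say, has an excitatory parent among the $d+1$ nodes on its tree path to $v$. Hence
\begin{equation}
P(v\in R)\le q_h+\frac1N\sum_{d<h}(d+1)\,a^{d+1}.
\label{dfs}
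\end{equation}
For fixed $a>1$ we let $N\to\infty$ and then $h\to\infty$, and obtain
\begin{equation}
\limsup_{N\to\infty}\,\langle B_N\rangle\le\rho\le2(a-1).
\label{upper}
\end{equation}

Now let $|a-1|\le\kappa N^{-1/3}$ with $\kappa$ fixed. For $0\le y\le2\le N$ we have $1-(1-y/N)^N\le y-y^2/4\le y/(1+y/4)$. Thus $1/q_{h+1}\ge1/(aq_h)+1/4$, and $1/q_h\ge\frac14\sum_{d<h}a^{-d}$. For $h=\lceil N^{1/3}\rceil$ the powers $a^{\pm h}$ are bounded, and both terms in (\ref{dfs}) are $O(N^{-1/3})$.

For a matching lower bound, call a lasso \emph{clean} if its nodes receive no links from $R$ other than those of the lasso. A node has at most one clean lasso. If we start from $S_0=R$, the activity stays inside $R$, so that all clean lassos remain active forever.

Condition on the presence of a given lasso with node set $\Lambda$ and $n\le N^{1/3}$ nodes. Since $\Lambda\subset R$, the set $R$ does not depend on the other links into $\Lambda$. For a node outside $\Lambda$ we repeat the search without entering $\Lambda$, and count a link from $\Lambda$ as a success. This gives (\ref{dfs}) with the factor $d+1$ replaced by $d+1+n$, so the conditional mean of $|R|$ is $O(N^{2/3})$. The expected number of other links from $R$ into $\Lambda$ is then $O(nN^{-1/3})$, which is below $1/2$ for $n\le\epsilon N^{1/3}$ and a small constant $\epsilon$. Therefore $\langle B_N\rangle\ge\frac12\sum_{n\le\epsilon N^{1/3}}L_n$. With positive constants that depend only on $\kappa$ and $p$, we arrive at
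\begin{equation}
C_1N^{-1/3}\le\langle B_N\rangle\le C_2N^{-1/3}\qquad(|a-1|\le\kappa N^{-1/3})
\label{window}
\end{equation}
for large $N$.

This is the critical window of the random digraph \cite{LS,GS}, and the same exponents are familiar from Kauffman networks \cite{KMD,Marcus}. The finite-size estimates $K_c(N)$ tabulated in Ref.~\cite{RB} are defined differently, but they follow this scale closely. For $N=50,100,200,400,800$ the published values give $[K_c(N)-2]N^{1/3}=1.05$, $1.04$, $1.05$, $1.07$, $1.07$.

\section{Calculation of the activity gap above $K_c$}

From now on $a>1$ is fixed. We show that activity which survives must become macroscopic within a logarithmic time, and that it then stays macroscopic for a comparable time. Both facts will hold for all trajectories at once, so correlations between state and wiring do no harm.

We begin with a static property of the graph. A \emph{root} of a node set $U$ is a node of $U$ with no excitatory parent in $U$. An \emph{exit} of $U$ is a node outside $U$ with an excitatory parent but no inhibitory parent in $U$. Their numbers are $r(U)$ and $x(U)$.

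Two nodes are \emph{adjacent} if one is a parent of the other, or if they are an excitatory and an inhibitory parent of the same node. The connected components of $U$ under this relation are its \emph{clusters}. By this definition, the roots and exits of a cluster of $U$ are also roots and exits of $U$. Let $J(U)$ be the smaller of $r(U)$ and the number of clusters of $U$.

We claim that there are constants $\gamma,u\in(0,1/2)$ with the following property. \emph{For any sequence $\omega\to\infty$, whp every set $U$ of size $m\in[\omega,uN]$ satisfies}
\begin{equation}
r(U)+x(U)>\gamma m\qquad\text{or}\qquad J(U)\ln(N/m)>\gamma m .
\label{expand}
\end{equation}

To prove this, we first recall that small sets are sparse. The expected number of sets of $n$ nodes that span at least $k>n$ links is at most
\begin{equation}
\binom Nn\binom{n^2}{k}\Big(\frac KN\Big)^k\le(e^2K)^n\Big(\frac{eKn}{N}\Big)^{k-n}.
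\label{sparse}
\end{equation}
Given $\gamma\le1/8$, take $k=\lfloor(1+\gamma)n\rfloor+1$. If $u$ is small enough, the bound is below $2^{-n}$ for all $n\le2uN$, and it tends to zero for each fixed $n$. Hence whp no set of $n\le2uN$ nodes spans more than $(1+\gamma)n$ links. We assume this in what follows.

Suppose that $U$ violates (\ref{expand}), so that $r+x\le\gamma m$ and $(N/m)^J\le e^{\gamma m}$. Let $Z$ be the set of nodes outside $U$ that have parents of both signs in $U$. Together with any $z\le m$ nodes of $Z$, the set $U$ spans at least $m-r+2z$ links. Sparsity forces $z\le2\gamma m/(1-\gamma)$, and so $|Z|\le3\gamma m$. Every excitatory link that starts in $U$ ends in $U$, in $Z$, or in an exit. By sparsity again, there are at most $(1+\gamma)(1+4\gamma)m\le(1+6\gamma)m$ such links. This is much less than the typical number $am$, and we now show that there are too few candidates for $U$ to make up for it.

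Put $W=U\cup Z$ and $n=|W|$. For each node of $W$ other than the $r$ roots of $U$, choose one excitatory parent in $U$. These $n-r$ links divide $W$ into pieces, of which $r$ are trees, while the others contain a cycle. Consider the connected components of $W$, using all links and ignoring directions, and let $j$ of them consist of trees only. Each of these contains a root and a whole cluster of $U$, so $j\le J$. Mark one tree in each of these $j$ components, and mark all pieces that contain a cycle. A search starting from the marked pieces attaches each of the $r-j$ unmarked trees to an earlier piece by one further link. Such a link is specified by its endpoint in that tree, its other endpoint, and its direction.

For given $m,n,r,j$, the expected number of these arrangements is at most
\begin{equation}
\binom Nn\binom nm\binom nr\Big(\frac{an}{N}\Big)^{n-r}\binom{n}{r-j}\Big(\frac{2Kn}{N}\Big)^{r-j}
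\le(ea)^n(2K)^r\,e^{3nH(3\gamma)}\Big(\frac Nm\Big)^{j}.
\label{count}
\end{equation}
The chosen parents already use $n-r\ge(1-\gamma)m$ excitatory links starting in $U$, so at most $7\gamma m$ others are permitted. The arrangement prescribes at most $2m$ weights. At least $m(N-2)$ possible links starting in $U$ thus remain independent of it. If $Y$ of these are present and excitatory, then
\begin{equation}
P(Y\le7\gamma m)\le\gamma^{-7\gamma m}\langle\gamma^Y\rangle\le\gamma^{-7\gamma m}\,e^{-(1-\gamma)(1-2/N)\,am}.
\label{few}
\end{equation}
Since $n\le(1+3\gamma)m$, $r\le\gamma m$ and $(N/m)^j\le e^{\gamma m}$, the product of (\ref{count}) and (\ref{few}) is at most
\begin{equation}
\exp\{-m\,[\,a-1-\ln a-\delta(\gamma)-2a/N\,]\},
\end{equation}
where $\delta(\gamma)\to0$ for $\gamma\to0$. As $a-1-\ln a>0$, we can fix $\gamma$, and then $u$, such that this decays exponentially in $m$. There are $O(m^3)$ choices of $n,r,j$, and the sum over $m\ge\omega$ tends to zero. This proves (\ref{expand}).

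The first use of (\ref{expand}) is to identify the place where microscopic activity can persist. Call a set \emph{closed} if it has neither roots nor exits, and let $M$ be the union of all closed sets of size at most $uN$. Take any $\omega\to\infty$ with $\omega\le uN/2$. A closed set has $J=0$, so whp none has a size between $\omega$ and $uN$. A union of closed sets is closed. Adding them one at a time, we see that $M$ is closed and that $|M|<\omega$ whp. Since $\omega$ may grow arbitrarily slowly, \emph{$|M|$ is bounded in probability}.

If a node outside $M$ had an excitatory parent in $M$, it would also have an inhibitory one. Together with $M$ it would then span at least $|M|+2$ links on $|M|+1$ nodes, which (\ref{sparse}) excludes whp for sets of bounded size. Thus whp $M$ contains all excitatory children of its nodes. By (A), a trajectory with $S_t\subset M$ stays in $M$ forever.

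We now turn to trajectories that are not trapped in this way. Let $U[s,s']=S_s\cup\dots\cup S_{s'}$ be the set of nodes that fire during a time window. By (A), its roots fire only at the first time $s$ of the window. By (B), its exits belong to $S_{s'+1}$.

Let $v\in S_t\setminus M$. Denote by $\Gamma_k$ the cluster of $v$ in $U[t-k,t+k]$, and by $\Gamma'_k$ its cluster in $U[t-k-1,t+k]$. Then $\Gamma_k\subset\Gamma'_k\subset\Gamma_{k+1}$. The roots of $\Gamma_k'$ lie in $\Gamma'_k\setminus\Gamma_k$, and its exits lie in $\Gamma_{k+1}\setminus\Gamma'_k$. Therefore
\begin{equation}
|\Gamma_{k+1}|\ge|\Gamma_k|+r(\Gamma'_k)+x(\Gamma'_k).
\end{equation}
As long as $|\Gamma_k'|\le uN$, the set $\Gamma'_k$ is not closed, because $v\notin M$. Each step then adds at least one node. Once $|\Gamma_k|\ge\gamma^{-1}\ln N$, the second alternative in (\ref{expand}) is impossible for $\Gamma_k'$, since $J\le1$. From then on each step multiplies the size by at least $1+\gamma$. Hence there is a $T_0=O(\ln N)$ such that $|U[t-T_0+1,t+T_0-1]|>uN$ whenever $t\ge T_0$.

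Put $\epsilon_0=\gamma u/[4\ln(e/u)]$, and suppose that $b_s<\epsilon_0$ for all $|s-t|\le T_0$. Extending a window one time step at a time, we find one whose set $U$ has a size $m\in[uN/2,uN]$. This set has fewer than $\epsilon_0N$ roots and fewer than $\epsilon_0N$ exits. Thus $r+x\le\gamma m$ and $J\ln(N/m)\le\epsilon_0N\ln(2/u)\le\gamma m$, in contradiction to (\ref{expand}). We conclude that whp, for every trajectory and every $t\ge T_0$,
\begin{equation}
S_t\not\subset M\quad\Longrightarrow\quad b_s\ge\epsilon_0\ \text{ for some $s$ with }|s-t|\le T_0 .
\label{ignite}
\end{equation}

This still admits short bursts separated by quiet periods of length $\ln N$, whose time average would vanish. To exclude them, we show that states of low activity are too few to deviate from the annealed dynamics. We sort trajectories by the frequencies of single-node time series, a device used for counting cycles \cite{ST,Marcus} and in large deviation theories of disordered dynamics \cite{BG}.

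Let $f_N(b)$ be the probability that a given node is activated by a fixed set of $bN$ nodes, and let $T=\lfloor\frac12\log_2N\rfloor$. The \emph{type} of a sequence of states $S_0,\dots,S_T$ lists, for each word in $\{0,1\}^{T+1}$, the number of nodes that have this word as their time series. It determines $b_0,\dots,b_T$, and there are at most $(N+1)^{2\sqrt N}$ types.

Fix $S_0$ and a type, and take any candidate sequence with this initial state and type. Feeding $S_0,\dots,S_{T-1}$ into the weights of node $i$ produces an output word of length $T$. These $N$ words are independent and have a common law $Q$. Because the weights are independent and identically distributed, $Q$ depends only on the type. The candidate is the true trajectory if and only if every node outputs its prescribed word.

Summing over candidates, we find that the trajectory from $S_0$ has the given type with the same probability as $N$ independent words drawn from $Q$, prefixed with the initial values. The number of ones that these words have at time $t+1$ is binomial with parameters $N$ and $f_N(b_t)$. By Hoeffding's inequality \cite{Hoeffding}, the probability of the type is therefore at most
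\begin{equation}
\exp\{-2N\,[\,b_{t+1}-f_N(b_t)\,]^2\}
\label{type}
\end{equation}
for each $t<T$. Each type admits at most $e^{NH(b_0)}$ initial states. It follows that \emph{whp, for every initial state and all $t<T$,}
\begin{equation}
|b_{t+1}-f_N(b_t)|\le\sqrt{H(b_0)/2}+N^{-1/5},
\label{budget}
\end{equation}
since the probability of a violation is at most $(N+1)^{2\sqrt N}e^{-2N^{3/5}}$. Note that the error does not grow with $t$, and that any state of a trajectory may serve as the initial one.

A node is activated if it has exactly one active parent and this parent is excitatory. Thus $f_N(b)\ge ab\,e^{-Kb}-o(1)$ uniformly in $b$. Choose $\alpha\le\epsilon_0$ so small that $a\alpha e^{-K\alpha}>\alpha$ and $ae^{-K}>\alpha$. The function $ab\,e^{-Kb}$ is unimodal, so there is a $\zeta>0$ with $f_N(b)\ge\alpha+2\zeta$ for all $b\in[\alpha,1]$ and large $N$. Finally, choose $\epsilon_1\in(0,\alpha]$ with $H(\epsilon_1)\le2\zeta^2$.

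Let $\tau=\lfloor T/2\rfloor$, and consider a time $s\ge\tau$ with $b_s\ge\epsilon_0$. One possibility is that the activity exceeds $\epsilon_1$ throughout $[s-\tau,s]$. Otherwise we apply (\ref{budget}) starting from a time in this interval at which the activity is at most $\epsilon_1$. The error is then below $2\zeta$, and by induction the activity is at least $\alpha$ throughout $[s,s+\tau]$. In either case it is at least $\epsilon_1$ for $\tau$ consecutive steps next to $s$.

We combine this with (\ref{ignite}) and set $T_1=T_0+\tau$. The ratio $\epsilon_1\tau/(2T_1+1)$ stays above a constant $g>0$ that depends only on $K$ and $p$. This gives our central result. \emph{For $a>1$, whp every trajectory satisfies at every time $t\ge T_1$}
\begin{equation}
S_t\subset M\qquad\text{or}\qquad\frac1{2T_1+1}\sum_{|s-t|\le T_1}b_s\ge g .
\label{gap}
\end{equation}
\emph{In particular, every attractor either lies in the set $M$, whose size is bounded in probability, or has activity at least $g$.} The last statement follows by averaging (\ref{gap}) over one period, since an attractor that is not contained in $M$ has no state in $M$.

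For short attractors of the balanced model we can also determine the level of activity. Here the input of a node converges to the difference of two Poisson variables with mean $Kb/2$. It takes the value $k$ with probability $P_k=e^{-Kb}I_k(Kb)$, where $I_k$ is a modified Bessel function. Thus $f_N$ converges uniformly to the annealed map of Ref.~\cite{RB},
\begin{equation}
f(b)=\frac{1-P_0}2=\frac12-\frac1{2\pi}\int_0^\pi e^{-Kb(1-\cos\phi)}\,d\phi .
\end{equation}
This function is increasing and strictly concave, with $f(b)=Kb/2-3K^2b^2/8+O(b^3)$. For $K>2$ it has a single positive fixed point $b^*=(K-2)/3+O((K-2)^2)$.

On a cycle of period $L\le T$, the words $(\sigma_i(1),\dots,\sigma_i(L))$ already contain the initial state. The argument leading to (\ref{type}) then bounds the expected number of periodic states of a given type, with no further sum over initial states. So whp $b_{t+1}=f(b_t)+o(1)$ on all such cycles. On a cycle outside $M$, the activity reaches $g$ and hence never drops below $\min(g,b^*/2)$. Its extreme values obey $b_{\min}\ge f(b_{\min})-o(1)$ and $b_{\max}\le f(b_{\max})+o(1)$. Therefore \emph{whp every attractor of period at most $\frac12\log_2N$ either lies in $M$ or has $b_t=b^*+o(1)$ at all times.}

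The same probabilities show that the damage criterion of Ref.~\cite{RB} selects exactly the same point. The annealed sensitivity is $\lambda=\frac K2(P_0+P_1)$. The recurrence $2kP_k=Kb\,(P_{k-1}-P_{k+1})$ sums to $\sum_{k\ge1}kP_k=b\lambda$. At $b=b^*$ we therefore have
\begin{equation}
\lambda=\frac{\sum_{k\ge1}kP_k}{\sum_{k\ge1}P_k}>1\qquad(K>2),
\end{equation}
whereas $\lambda=K/2$ at $b=0$.

\section{Calculation of the survival probability}

It remains to show that the upper side of the gap is actually reached. Let $\pi_N$ be the probability that the trajectory from a uniformly random initial state is never trapped in $M$. By (\ref{gap}), $\bar b_N\ge g\,\pi_N-o(1)$.

Fix integers $L$ and $D$, and call a node \emph{deep} if it is the end of an excitatory walk of length $D$. By (A), only deep nodes can be active at times $t\ge D$. We call an excitatory cycle of length $\ell\le L$ a \emph{pacemaker} if
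\begin{itemize}
\item[(i)] none of its nodes has a deep inhibitory parent,
\item[(ii)] one of its nodes is active at time $D$, and
\item[(iii)] an excitatory path of $D$ links leads away from it.
\end{itemize}
By (i), (ii) and (B), a pacemaker has an active node at all times $t\ge D$. Whp $M$ contains all excitatory descendants of its nodes. By (iii), a pacemaker is then disjoint from $M$ if $|M|<D$, and the trajectory is never trapped.

The three conditions involve only the weights and initial states within distance $D+1$ of the cycle. We can therefore use the standard Poisson limit for short cycles \cite{Bollobas}. The expected number of excitatory cycles of length $\ell$ tends to $a^\ell/\ell$. The neighborhoods of disjoint cycles converge to independent trees, while overlapping cycles contribute $O(1/N)$ to each factorial moment. The number of pacemakers thus converges to a Poisson variable with mean
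\begin{equation}
\mu=\sum_{\ell\le L}\frac{a^\ell}{\ell}\,w_\ell .
\end{equation}
Here $w_\ell$ is the probability of (i)--(iii) when each cycle node has a Poisson($K$) number of further parents and a Poisson($a$) number of further excitatory children, all carrying independent branching trees. We obtain
\begin{equation}
\liminf_{N\to\infty}\pi_N\ge1-e^{-\mu}-\limsup_{N\to\infty}P(|M|\ge D),
\end{equation}
and the last term vanishes for $D\to\infty$.

Condition (iii) is independent of the other two and has probability $1-e^{-a\rho_{D-1}\ell}\ge1-\eta^\ell$. With probability $e^{-K\ell}$ the cycle has no further parents. In that case (i) holds, and (ii) holds with probability at least $1/2$. Thus $w_\ell\ge\frac12e^{-K\ell}(1-\eta^\ell)$ for all $D$, and $\liminf\pi_N>0$ for every weight distribution with $a>1$.

In the balanced model a symmetry gives a much better bound. Condition (i) has probability $e^{-a\rho_D\ell}$. Given (i), we delete the excitatory links from deep parents outside the cycle. Up to time $D$ the outside parents do not depend on the cycle, so this can only lower the states on the cycle. The remaining outside links have independent symmetric signs. For $\sigma\in\{0,1\}$ and integer $y$,
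\begin{equation}
\Theta_0\big((1-\sigma)-y\big)=1-\Theta_0(\sigma+y).
\end{equation}
Reversing these signs and complementing the initial state of the cycle therefore complements the cycle at all times up to $D$. This operation preserves probabilities, so a given cycle node is active at time $D$ with probability $1/2$. Hence $w_\ell\ge\frac12e^{-a\rho_D\ell}(1-\eta^\ell)$. We let $D\to\infty$ and then $L\to\infty$, and sum the series $\frac12\sum_\ell(a\eta)^\ell(1-\eta^\ell)/\ell$, with the result
\begin{equation}
\liminf_{N\to\infty}\pi_N\ge1-\sqrt{\frac{1-a\eta}{1-a\eta^2}}\qquad(a=K/2>1).
\label{surv}
\end{equation}
Near the transition $\eta=1-2(a-1)+O((a-1)^2)$, so the right-hand side tends to $1-1/\sqrt3\approx0.42$ as $K$ decreases to 2.

For large $K$ pacemakers become rare, but they are no longer needed. A direct count of the states that lead to low activity fails only narrowly, and we repair it by conditioning, a remedy known from the capacity problem of the binary perceptron \cite{KR}. In the balanced model, divide the nodes into two classes according to whether $\sum_jc_{ij}$ is positive or not. Given the classes, the weights of different nodes are still independent.

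Fix a state with activity $b\ge1/100$. For $N\to\infty$ and then $K\to\infty$, the input of a node and its total weight, both divided by $\sqrt K$, become jointly Gaussian with correlation $\sqrt b$. The convergence is uniform in $b$. In this limit each class contains half of the nodes whp. A node remains silent with probability $\frac12-\theta$ in the first class and $\frac12+\theta$ in the second, where $\theta=\pi^{-1}\arcsin\sqrt b\ge\sqrt b/\pi$.

Put $z=1/100$, and let $A$ be the number of nodes activated by the state. We use $P(A\le zN)\le z^{-zN}\langle z^A\rangle$, in which each node contributes a factor $\frac12(1+z)\mp(1-z)\theta$. Given the classes, the expected number of states with activity $b$ and $A\le zN$ is at most $e^{N(\Psi+\epsilon)}$. Here $\epsilon$ is arbitrarily small for large $K$ and $N$, and
\begin{align}
\Psi&=H(b)+z\ln\frac1z+\ln\frac{1+z}2+\frac12\ln\Big[1-4\theta^2\Big(\frac{1-z}{1+z}\Big)^2\Big]\nonumber\\
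&\le-2\big(b-\tfrac12\big)^2-0.19\,b+0.057<-0.03 ,
\end{align}
where we used $H(b)\le\ln2-2(b-\frac12)^2$. Summing over $b$, we find a constant $K_0$ such that \emph{in the balanced model with $K\ge K_0$, whp every state satisfies}
\begin{equation}
b_t\ge\tfrac1{100}\quad\Longrightarrow\quad b_{t+1}\ge\tfrac1{100}.
\label{largeK}
\end{equation}
In particular, $\pi_N\to1$ for $K\ge K_0$. The bound (\ref{surv}) is continuous and positive on $(2,K_0]$ and has a positive limit at 2. So $\liminf\pi_N$ is bounded away from zero uniformly in $K>2$.

Together with (\ref{sub}), (\ref{upper}) and (\ref{window}), this determines the transition of the quenched network. \emph{For every weight distribution,}
\begin{equation}
\begin{aligned}
&\lim_{N\to\infty}\bar b_N=0&&\text{for }K\le1/p,\\
&0<\liminf_{N\to\infty}\bar b_N\le\limsup_{N\to\infty}\bar b_N\le2(pK-1)&&\text{for }K>1/p .
\end{aligned}
\label{main}
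\end{equation}
For the balanced model, the critical connectivity is exactly $K_c=2$, and the activity vanishes continuously there.

\section{Threshold networks with constitutively active genes}

Regulatory networks usually contain a few genes that are expressed regardless of the others. We model them by choosing $k$ nodes at random, replacing their inputs by a single excitatory self-link, and starting them in the active state.

No new calculation is required. Let $X$ be the number of nodes in the original ensemble whose only input is an excitatory self-link. The modified ensemble has the density $\binom Xk/\langle\binom Xk\rangle$ with respect to the original one. Since $X$ is binomial with mean tending to $ae^{-K}$, this density has a bounded second moment for fixed $k$. By the Cauchy--Schwarz inequality, all statements that hold whp remain valid with the same constants, and $|M|$ remains bounded in probability.

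For $a\le1$ we thus still have $|R|=o(N)$ whp, and no attractor is macroscopically active. For $a>1$, the probability that none of the $k$ nodes starts an excitatory path of $D$ links tends to $(1-\rho_D)^k\le\eta^k$. A node that does start such a path lies outside $M$ if $|M|<D$, and it is always active. Letting $D\to\infty$ and using (\ref{gap}), we obtain
\begin{equation}
\liminf_{N\to\infty}P\big(\text{every attractor has activity at least }g\big)\ge1-\eta^k ,
\end{equation}
where the $k$ nodes are held active and all other initial states are arbitrary. The constant $g$ does not depend on $k$. Above $K_c$, a number of such genes that grows slowly enough with $N$ therefore keeps a finite fraction of the network active on every attractor whp.

\section{Conclusions}

We have shown that the critical connectivity found in Ref.~\cite{RB} is exact for the activity on attractors of the quenched network, and that it becomes $K_c=1/p$ for general weights. The activity is of order at most $1/N$ below $K_c$, and the most active attractor scales as $N^{-1/3}$ in the critical window. Above $K_c$, no attractor of any length has an activity between the microscopic level and a positive constant. The argument joins two estimates that hold for all trajectories at once. An expansion property of the graph limits the duration of quiet periods, and the small entropy of quiet states guarantees a comparably long period of activity in between.

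Some questions remain open. Without constitutively active nodes, we have proved that the survival probability of the balanced model tends to one only for large $K$. For the remaining $K>2$ we have the lower bound (\ref{surv}). The constant $g$ is far from optimal, and the annealed value $b^*$ is established only for attractors of at most logarithmic period. Finally, our results concern activity. The spreading of damage on long attractors and the growth of their periods with $N$ still rest on the annealed approximation and on simulations.

\end{document}
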